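\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\Z}{\mathbb{Z}}

\title{Exact Matching is Fixed-Parameter Tractable\\ in the Independence Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Exact Matching Problem} (EM) asks whether a graph with red and blue edges has a perfect matching with exactly $k$ red edges. A randomized polynomial time algorithm has been known since 1987, but no deterministic one has been found.

El Maalouly and Steiner solved EM deterministically in time $n^{2^{O(\alpha)}}$ on graphs of independence number $\alpha$, and asked whether the exponent of $n$ can be made independent of $\alpha$. Later work reduced this question to finding a perfect matching with the fewest red edges among those of a prescribed parity, and solved that problem in bipartite graphs.

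We answer the question by solving EM deterministically in time $2^{O(\alpha^{13})}n^{O(1)}$. The main step is an algorithm for the parity problem with the same running time. It uses an optimal dual solution of an auxiliary matching problem to turn the parity constraint into a constraint on a single edge.
\end{abstract}

\section{Introduction}

Since the work of Edmonds~\cite{edmonds}, we know how to find a perfect matching of minimum or maximum weight in polynomial time. Much less is known about the weights in between. In 1982, Papadimitriou and Yannakakis~\cite{py} isolated the simplest case, now called \emph{Exact Matching} (EM): given a graph whose edges are colored red and blue, and an integer $k$, is there a perfect matching with exactly $k$ red edges? Mulmuley, Vazirani and Vazirani~\cite{mvv} placed EM in \textbf{RP}. Whether it lies in \textbf{P} is one of the best known questions about derandomizing a concrete combinatorial problem.

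Two recent preprints have made progress on this question. Du~\cite{du} announced a polynomial time algorithm for bipartite graphs. For general graphs, Goel~\cite{goel} derived a deterministic running time of $2^{n^{o(1)}}$ from newly announced circuit lower bounds for the permanent. We use neither result.

\subparagraph{Previous results for EM on restricted classes of graphs.}
Pfaffian methods solve EM on several sparse classes, including planar graphs and graphs of bounded genus~\cite{gl,yuster}. On the dense side, Karzanov~\cite{karzanov} settled complete and complete bipartite graphs. El Maalouly and Steiner~\cite{es} extended the first case to graphs of independence number $\alpha$, with running time $n^{2^{O(\alpha)}}$. They asked for an FPT algorithm, that is, one with running time $f(\alpha)n^{O(1)}$. Further dense classes are treated in~\cite{ehw}.

The closest work to ours is by El Maalouly, Steiner and Wulf~\cite{esw}. In time $2^{2^{\alpha^{O(1)}}}n^{O(1)}$, they reduce EM to \emph{Bounded Correct Parity Matching} (BCPM): find a perfect matching whose number of red edges is at most $k$ and congruent to $k$ modulo $2$. They solve BCPM in bipartite graphs, which gives an FPT algorithm for EM parameterized by the bipartite independence number. In general graphs, their FPT algorithm may return $k-1$ red edges instead of $k$. They also show, using Lov\'asz's description of the matching lattice~\cite{lovasz}, that the parity condition without the upper bound can be handled in polynomial time. Murakami and Yamaguchi~\cite{my} obtained an FPT algorithm for EM when the size of an odd cycle transversal is an additional parameter. To our knowledge, the parameterization by $\alpha$ alone has remained open.

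\subparagraph{Our contribution.}
We show that EM is fixed-parameter tractable in the independence number. Throughout, an upper bound $\alpha\ge 1$ on the independence number is part of the input.

\begin{theorem}\label{th:main}
Given a red-blue graph on $n$ vertices with independence number at most $\alpha$, and an integer $k$, one can find a perfect matching with exactly $k$ red edges, or decide that there is none, in deterministic time $2^{O(\alpha^{13})}n^{O(1)}$.
\end{theorem}

In particular, EM is solvable in polynomial time as long as $\alpha=O((\log n)^{1/13})$. The main new ingredient is the following solution of BCPM.

\begin{theorem}\label{th:parity}
Given a red-blue graph on $n$ vertices with independence number at most $\alpha$, and a parity, one can find a perfect matching with the fewest red edges among those whose number of red edges has that parity, or decide that there is none, in deterministic time $2^{O(\alpha^{13})}n^{O(1)}$.
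\end{theorem}

Together with the reduction of~\cite{esw}, Theorem~\ref{th:parity} already gives an FPT algorithm for EM, with doubly exponential dependence on $\alpha$. To obtain Theorem~\ref{th:main}, we redo that reduction with polynomial bounds in place of Ramsey numbers.

Theorem~\ref{th:main} falls short of the statement one would most like, a running time polynomial in both $\alpha$ and $n$. As $\alpha\le n$, that statement is equivalent to EM being in \textbf{P}, and we do not prove it. We have not optimized the exponent $13$, and the exponent of $n$ is an absolute but very large constant.

\subparagraph{Organization of the paper.}
Section~\ref{sec:prel} fixes notation and collects known tools. Section~\ref{sec:exact} derives Theorem~\ref{th:main} from Theorem~\ref{th:parity}, which is proved in Section~\ref{sec:parity}. Section~\ref{sec:conc} lists open problems.

\section{Preliminaries}\label{sec:prel}

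Statements marked $\star$ are proved in the appendix. All algorithms are deterministic, and a \emph{constant} never depends on $\alpha$. We write PM for perfect matching, $r(F)$ for the number of red edges in a set or path $F$, and $\delta(B)$ for the set of edges with exactly one end in $B$. A \emph{solution} is a PM with exactly $k$ red edges. A vertex is \emph{exposed} by a matching that does not cover it. Otherwise the other end of its matching edge is its \emph{partner}. The \emph{distance} between PMs $M$ and $N$ is $|M\sd N|$.

Unless other weights are specified, red edges have weight $1$ and blue edges weight $0$. For an $M$-alternating walk $W$, let $\gain_M(W)$ be the weight of its edges outside $M$ minus the weight of its edges in $M$, counted with multiplicity. We drop the subscript when $M$ is clear.

We use Edmonds' duality theorem in the following form~\cite{edmonds} (see also~\cite[Chapters 25 and 26]{schrijver}). Given a multigraph with integer weights $w$ that has a PM, one can compute in polynomial time numbers $\lambda_v$ for the vertices, and polynomially many odd vertex sets $B$ with numbers $\lambda_B>0$, such that
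\[
\bar w(uv):=w(uv)-\lambda_u-\lambda_v-\sum_{B:\,uv\in\delta(B)}\lambda_B\ \ge\ 0
\]
for every edge $uv$, and such that a PM has minimum weight if and only if $\bar w$ vanishes on it and it has exactly one edge in each $\delta(B)$. We call this an \emph{optimal dual}.

Let $M_0$ be a PM of minimum weight and $W$ an $M_0$-alternating walk. Let $\kappa_B(W)$ be the number of non-matching edges of $W$ in $\delta(B)$ minus the number of its matching edges in $\delta(B)$, again with multiplicity. If $W$ is a closed alternating walk, the terms $\lambda_v$ cancel and
\begin{equation}\label{eq:dual}
\gain(W)=\bar w(W)+\sum_B\lambda_B\,\kappa_B(W).
\end{equation}
If $W$ is an alternating cycle, then each $\kappa_B(W)$ is even and non-negative.

The next lemma is due to El Maalouly, Haslebacher, Taubner and Wulf~\cite{ehtw}. We include its short proof.

\begin{lemma}[$\star$]\label{lem:fix}
Let $M_0$ be a PM minimizing $r$, and let $M$ be a PM with $r(M)\le r(M_0)+d$. Then there is a set $F\subseteq M$ of at most $2d$ edges such that $M$ minimizes $r$ among the PMs containing $F$.
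\end{lemma}

Finally, we need a consequence of color coding, from~\cite{esw} and adapted there from~\cite{elm}.

\begin{proposition}[\cite{elm,esw}]\label{prop:cc}
Given a PM $M$ and integers $k$ and $d$, one can find a solution in time $d^{O(d)}n^{O(1)}$, provided that some solution has distance at most $d$ from $M$.
\end{proposition}

\section{From Correct Parity to Exact Matching}\label{sec:exact}

Put $q=(2\alpha+1)(\alpha+1)$ and $\ell=4q+4$. A \emph{bracket} is a pair $(M,M')$ of PMs with $r(M)<k<r(M')$ and $r(M)\equiv r(M')\equiv k\pmod 2$. Theorem~\ref{th:parity} will supply a bracket. The rest of the algorithm has two phases. The first brings the two matchings close together.

\begin{proposition}\label{prop:narrow}
Given a bracket, one can find in polynomial time either a solution or a bracket $(M,M')$ with $|M\sd M'|\le\ell$.
\end{proposition}

The second phase is an application of Proposition~\ref{prop:cc}, justified by the following bound.

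\begin{proposition}\label{prop:prox}
Let $(M,M')$ be a bracket with $|M\sd M'|\le\ell$. If there is a solution, then there is one at distance $O(\alpha^{12})$ from $M$.
\end{proposition}

\subsection{Proof Overview}

We follow the strategy of~\cite{es,esw}. Let $N$ be a solution closest to $M$. Two crossing chords of a cycle in $M\sd N$ can bring $N$ closer to $M$; this is the \emph{skip} of~\cite{es}. No collection of skips can leave $r(N)$ unchanged. This limits how often the number of red edges rises and falls along $M\sd N$. As in~\cite{esw}, a long part without much rise or fall yields many short cycles that change $r$ by $\pm1$ or $\pm2$, and these lead from $M$ or $M'$ to a nearby solution.

The polynomial bounds come from a simple change. We do not ask the two chords to join the same two short subpaths, and so we do not need Ramsey's theorem to find them.

\subsection{Detailed Proof}

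\subparagraph{Moves.}
Let $M$ and $N$ be PMs. A \emph{move} is an $N$-alternating cycle $Z$ such that $N\sd Z$ is strictly closer to $M$ than $N$ is. Its \emph{value} is $\gain_N(Z)$. Vertex-disjoint moves can be applied together, and their values add. Every cycle $C$ of $M\sd N$ is a move, of value $-\gain_M(C)$.

Orient the cycles of $M\sd N$. An \emph{arc} is a sequence of consecutive edges on one of them. The \emph{height} $h$ at a point of an arc is $\gain_M$ of the part before that point.

\begin{lemma}\label{lem:chords}
Let $x_1y_1,\dots,x_qy_q$ be edges of $N$ appearing in this order and direction on an arc $P$. Then there are indices $i<j<i'<j'$ such that $y_iy_j$, $y_{i'}y_{j'}$ and $x_jx_{j'}$ are edges, and the first two have the same color.
\end{lemma}

\begin{proof}
Divide the indices into $2\alpha+1$ blocks of $\alpha+1$ consecutive ones. Each block contains indices $i<j$ for which $y_iy_j$ is an edge. In $\alpha+1$ blocks these edges have the same color. Two of the corresponding vertices $x_j$ are adjacent.
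\end{proof}

The three edges join vertices at even distance on the cycle, so they lie in neither $M$ nor $N$. Consider the cycles
\[
Z_N=P[x_j,y_{i'}]\cup P[x_{j'},y_{j'}]\cup\{x_jx_{j'},y_{i'}y_{j'}\},\qquad
Z_M=P[y_i,x_j]\cup P[y_j,x_{j'}]\cup\{x_jx_{j'},y_iy_j\}.
\]
The cycle $Z_N$ is $N$-alternating. It is a move, because $P[x_j,y_{i'}]$ has at least three edges. We call it a \emph{skip on $P$}. The cycle $Z_M$ is $M$-alternating. With $\nu=r(x_jx_{j'})+r(y_iy_j)\in\{0,1,2\}$ we have
\begin{align}
\gain_N(Z_N)&=\nu-\bigl(h(y_{i'})-h(x_j)\bigr)-\bigl(h(y_{j'})-h(x_{j'})\bigr),\label{eq:ZN}\\
\gain_M(Z_M)&=\nu+\bigl(h(x_j)-h(y_i)\bigr)+\bigl(h(x_{j'})-h(y_j)\bigr).\label{eq:ZM}
\end{align}
The $N$-edges of $Z_N$ and the $M$-edges of $Z_M$ lie on $P$. Hence cycles of the same kind that come from edge-disjoint arcs are vertex-disjoint.

\begin{proof}[Proof of Proposition~\ref{prop:narrow}]
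Suppose $|M\sd M'|>\ell$, and take $N=M'$. A cycle of $M\sd M'$ with fewer than $2q$ edges is a move, and every arc with $2q$ edges carries a skip. So we can find two vertex-disjoint moves with at most $2q+2$ edges each. One of them, or their union, has even value. Applying it to $M'$ gives a PM $M''$ with $r(M'')\equiv k\pmod 2$ that is closer to $M$ than $M'$ is. Moreover $|M''\sd M'|\le\ell<|M\sd M'|$. So either $M''$ is a solution, or one of $(M,M'')$ and $(M'',M')$ is a bracket of smaller distance. We repeat this at most $n$ times.
\end{proof}

\subparagraph{Steep and flat arcs.}
Put $\Lambda=3q$ and $\omega=4(2\Lambda+1)q$.

\begin{lemma}\label{lem:steep}
An arc with $\gain_M$ equal to $\Lambda$ carries a skip with value in $[-\Lambda,0]$. An arc with $\gain_M$ equal to $-\Lambda$ carries a skip with value in $[0,\Lambda]$.
\end{lemma}

\begin{proof}
In the first case, for $1\le t\le q$, let $x_ty_t$ be the edge at whose end the height first reaches $t$. It is a red edge of $N$, with $h(x_t)=t-1$ and $h(y_t)=t$. By~\eqref{eq:ZN}, the skip has value $\nu-(i'-j+1)-1\in[-q,-1]$.

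In the second case, let $x_t$ be the first vertex of height $-2t$. It is entered by an edge of $M$, so the next edge $x_ty_t$ of the arc lies in $N$. The two differences in~\eqref{eq:ZN} lie in $[-2q,-1]$ and in $\{0,1\}$, respectively. The value therefore lies in $[0,2q+2]\subseteq[0,\Lambda]$.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $P$ be an arc with $\omega$ edges on which the height takes at most $2\Lambda+1$ values. Then the cycles $Z_N$ and $Z_M$ can be chosen on $P$ so that $\gain_N(Z_N)=\gain_M(Z_M)\in[-2,2]$.
\end{lemma}

\begin{proof}
Among the $2(2\Lambda+1)q$ edges of $N$ on $P$, some $q$ start at the same height and have the same weight $\varepsilon\in\{0,1\}$. For these edges, \eqref{eq:ZN} and~\eqref{eq:ZM} both equal $\nu-2\varepsilon$.
\end{proof}

\subparagraph{Bounding the distance.}

\begin{proof}[Proof of Proposition~\ref{prop:prox}]
Let $N$ be a solution closest to $M$. No nonempty family of vertex-disjoint moves has total value $0$. In particular, no move has value $0$.

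Walk once around each cycle of $M\sd N$, and end an arc whenever its gain reaches $\Lambda$ or $-\Lambda$. This cuts the cycle into \emph{full} arcs and at most one leftover arc, whose gain has absolute value less than $\Lambda$. On every arc the height stays in $[-\Lambda,\Lambda]$. An \emph{item} is a full arc, or a cycle containing no full arc. Let $n_+$ and $n_-$ count the items of positive and negative gain; no item has gain $0$. By Lemma~\ref{lem:steep}, the items give vertex-disjoint moves, $n_+$ of them with values in $[-\Lambda,-1]$ and $n_-$ with values in $[1,\Lambda]$.

If $n_+,n_-\ge\Lambda^2$, then $\Lambda$ of these moves have the same value $a>0$ and $\Lambda$ have the same value $-b<0$. Taking $b$ of the first kind and $a$ of the second gives total value $0$. Hence $\min(n_+,n_-)<\Lambda^2$.

A cycle with $\rho_+$ positive and $\rho_-$ negative items has gain at least $\rho_+-2\Lambda\rho_-$. Indeed, this is clear if it has no full arc, and otherwise its gain is at least $\Lambda(\rho_+-\rho_-)-(\Lambda-1)$. The total gain is $k-r(M)\in[0,\ell]$. Thus $n_+\le\ell+2\Lambda n_-$, and symmetrically $n_-\le2\Lambda n_+$. It follows that there are $O(\Lambda^3)$ items. Every cycle contains an item, so there are $O(\Lambda^3)$ arcs.

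If every arc has fewer than $8\ell\omega$ edges, then $|M\sd N|=O(\Lambda^3\ell\omega)=O(\alpha^{12})$. Otherwise, apply Lemma~\ref{lem:flat} to $8\ell$ edge-disjoint parts of a long arc. We get $8\ell$ vertex-disjoint $M$-alternating cycles of length at most $\omega+2$, with gains in $\{\pm1,\pm2\}$. At least $2\ell$ of them have the same gain $g$. At least $\ell$ of those avoid the vertices of $M\sd M'$, and so are also $M'$-alternating. Both $k-r(M)$ and $r(M')-k$ are even and at most $\ell$. If $g>0$, apply $(k-r(M))/g$ of the cycles to $M$. If $g<0$, apply $(r(M')-k)/|g|$ of them to $M'$. The result is a solution at distance at most $\ell+\ell(\omega+2)$ from $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Theorem~\ref{th:parity} twice, the second time with the colors exchanged. This gives PMs with the fewest and the most red edges among those with $r\equiv k\pmod2$. If they do not exist, or $k$ lies outside their range, there is no solution. If neither is a solution, they form a bracket. Apply Proposition~\ref{prop:narrow}, and then Proposition~\ref{prop:cc} with $d=O(\alpha^{12})$. By Proposition~\ref{prop:prox}, this finds a solution if one exists. The time is $2^{O(\alpha^{13})}n^{O(1)}$.
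\end{proof}

\section{Matchings of Prescribed Parity}\label{sec:parity}

Let $M_0$ be a PM minimizing $r$. Call a PM $M$ \emph{odd} if $r(M)-r(M_0)$ is odd, and \emph{optimal odd} if it minimizes $r$ among odd PMs. To prove Theorem~\ref{th:parity}, we have to find an optimal odd PM $M^*$. If $r(M^*)-r(M_0)$ is bounded by a constant, Lemma~\ref{lem:fix} does this in polynomial time: try all sets $F$ of constant size, compute a minimum PM containing $F$, and keep the best odd one.

\subsection{Proof Overview}

\subparagraph{Repairing matchings.}
We first group the edges of $M_0$ into $\alpha^{O(1)}$ classes. Two exposed vertices from the same class can always be joined by an augmenting path of constant length, and we control the parity of this path. It is essential that the length does not depend on $\alpha$.

\subparagraph{Spans.}
We may assume that $M_0\sd M^*$ is a single cycle $C$. Whenever $C$ visits a class twice, we can cut it there and repair either side. Optimality then forces all visits to a class into one interval of $C$, its \emph{span}, whose gain is close to $0$. If some edge of $C$ lies in no span, a labeling of the classes moves the whole parity constraint onto that edge. This is switching in the sense of signed graphs~\cite{zaslavsky}. We can afford to guess the labeling and the edge.

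\subparagraph{Splitting the classes.}
The difficulty is that overlapping spans may cover all of $C$. We then split the classes by a cut that $C$ crosses only once in the relevant region. To find the cut, we show that a suitable part of $C$ is optimal, up to an additive constant, for an ordinary weighted matching problem that we can guess. One of the odd sets in an optimal dual of that problem is the cut we need.

\subsection{Detailed Proof}

\subparagraph{Linked vertices.}
Small independence number forces large well-connected parts. Fomin, Golovach, Sagunov and Simonov~\cite{fgss} use this for path problems. We need a version with connections of constant length.

\begin{definition}
Two distinct vertices $x,y$ are \emph{$(D,s)$-linked} in a graph $H$ if, for every set $Z\subseteq V(H)\setminus\{x,y\}$ with $|Z|\le D$, the graph $H-Z$ contains an $x$--$y$ path of odd length and one of even length, both of length at most $s$.
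\end{definition}

\begin{lemma}[$\star$]\label{lem:clusters}
Let $H$ have independence number at most $\alpha$, and let $D\ge\alpha$. In polynomial time one can find a set $X$ of $O(\alpha^3D^2)$ vertices and a partition of $V(H)\setminus X$ into at most $\alpha$ \emph{clusters}, such that any two vertices of the same cluster are $(D,9)$-linked in $H-X$.
\end{lemma}

\begin{lemma}[$\star$]\label{lem:chain}
Let $A_0,\dots,A_d$ be vertex sets, each consisting of pairwise $(D,9)$-linked vertices. Suppose that consecutive sets are joined by $D$ disjoint edges. Then any distinct $x\in A_0$ and $y\in A_d$ are $(D-10d-10,\,10d+9)$-linked.
\end{lemma}

\begin{lemma}[$\star$]\label{lem:augment}
For every $s$ there is a constant $\gamma(s)$ with the following property. Let $N$ be a matching in a graph of independence number at most $\alpha$. Let $x,y$ be exposed vertices, and let $Z$ contain all other exposed vertices but neither $x$ nor $y$. If $x,y$ are $(2|Z|+\gamma(s)\alpha,\,s)$-linked, then some $N$-augmenting $x$--$y$ path of length at most $4s$ avoids $Z$.
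\end{lemma}

\subparagraph{Switchers.}
A \emph{switcher} is a cycle of even length at most $100$ with an odd number of red edges. Its two perfect matchings differ in the parity of $r$.

\begin{lemma}\label{lem:switcher}
In polynomial time one can find a set $X_1$ of $O(\alpha^5)$ vertices such that, if $G-X_1$ contains a switcher, then $G$ has an odd PM $M$ with $r(M)\le r(M_0)+O(1)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:clusters} to $G$, with $D$ a sufficiently large constant multiple of $\alpha$. Take a maximal matching between each pair of clusters, and add its vertices to $X$ if it has fewer than $D$ edges. Then add the $M_0$-partners of all vertices of $X$. Call the result $X_1$. If an edge of $G-X_1$ joins two clusters, then $D$ disjoint edges join them. By Lemma~\ref{lem:chain}, any two vertices at distance at most $52$ in $G-X_1$ are $(D-530,529)$-linked in $G$.

Let $Q$ be a switcher in $G-X_1$. Remove from $M_0$ all edges meeting $Q$, and add a perfect matching of $Q$. At most $100$ vertices are now exposed. They are $M_0$-partners of vertices of $Q$, so they lie outside $X_1$, at pairwise distance at most $52$ in $G-X_1$. Match them up two at a time by Lemma~\ref{lem:augment}, with $Z$ consisting of $V(Q)$ and the other exposed vertices. We obtain a PM $M$ at constant distance from $M_0$ for which $Q$ is alternating. One of $M$ and $M\sd Q$ is odd.
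\end{proof}

\subparagraph{Tame instances.}
From now on, $c=40$. For a function $\chi$ on the edges, $\chi(F)$ denotes its sum over $F$.

\begin{definition}
A \emph{tame instance} consists of a red-blue graph $H$, a PM $M_0$ of $H$ minimizing $r$, a function $\chi\colon E(H)\to\Z_2$, and a partition of $M_0$ into \emph{classes}, with two properties.
\begin{itemize}
\item[(T1)] The function $\chi$ vanishes on $M_0$, and $\chi(M)\equiv r(M)-r(M_0)\pmod2$ for every PM $M$.
\item[(T2)] Let $N$ be a matching with at most $12$ exposed vertices, and let $x,y$ be exposed vertices on two different edges of one class. Then some matching $N'$ covers exactly $V(N)\cup\{x,y\}$ and satisfies $r(N')\le r(N)+c$ and $\chi(N')=\chi(N)$.
\end{itemize}
We refer to an application of (T2) as a \emph{repair}.
\end{definition}

\begin{lemma}\label{lem:tame}
Suppose that $G-X_1$ contains no switcher. In polynomial time one can find a partition $V(G)=V_0\cup V_1\cup X$, with $|X|=O(\alpha^{13})$ and no edges between $V_0$ and $V_1$, such that the following holds. For every $\beta\in\{0,1\}$ and $X'\subseteq X$ for which $H=G[V_\beta\cup X']$ has a PM, one can extend $H$ in polynomial time to a tame instance with $O(\alpha^{13})$ classes.
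\end{lemma}

\begin{proof}
All congruences in this proof are modulo $2$. Apply Lemma~\ref{lem:clusters} to $G_1=G-X_1$, with $D$ a sufficiently large constant multiple of $|X_1|+\alpha^2$. This gives clusters and an exceptional set $X_2$ of size $O(\alpha^{13})$. Call a path \emph{short} if it lies in $G_1$ and has length at most $91$.

\emph{Parities inside a cluster.}
Let $x,y$ be distinct vertices of a cluster $A$, and let $P,P'$ be short $x$--$y$ paths whose lengths are both congruent to $i$. Choose a path $P''$ in $G_1$ of length at most $9$ and congruent to $i$ that avoids the inner vertices of both. Either $P=P''$ is a single edge, or $P\cup P''$ is an even cycle of length at most $100$. As there is no switcher, $r(P)\equiv r(P'')$, and likewise $r(P')\equiv r(P'')$. Denote this common parity by $\pi_i(x,y)$.

Concatenating internally disjoint paths gives $\pi_{i+j}(x,z)=\pi_i(x,y)+\pi_j(y,z)$ for distinct $x,y,z\in A$. Fix $x_0\in A$, and put $\sigma(x_0)=0$ and $\sigma(x)=\pi_0(x_0,x)$ for $x\ne x_0$. Then $\pi_0(x,y)=\sigma(x)+\sigma(y)$. The same relation shows that $\pi_1-\pi_0$ agrees on any two pairs sharing a vertex, so it is a constant $\beta_A\in\Z_2$. If $|A|=1$, put $\beta_A=0$. Thus every short path $P$ with distinct ends $x,y\in A$ satisfies
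\begin{equation}\label{eq:gauge}
r(P)\equiv\sigma(x)+\sigma(y)+\beta_A\,|P|.
\end{equation}

\emph{The partition.}
Suppose that two clusters $A,A'$ are joined by disjoint edges $x_1y_1$ and $x_2y_2$, where $x_1,x_2\in A$. Join $y_1$ to $y_2$ by paths $Q$ of both parities that avoid $x_1$ and $x_2$. Applying~\eqref{eq:gauge} to $Q$ and to $x_1y_1Qy_2x_2$ shows that $\beta_A=\beta_{A'}$. So if $\beta_A\neq\beta_{A'}$, the two ends of any one edge between $A$ and $A'$ cover all such edges. Collect these ends in a set $X_3$, so that $|X_3|\le\alpha^2$.

Let $X=X_1\cup X_2\cup X_3$. Remove $X_3$ from the clusters, and let $V_\beta$ be the union of the clusters with $\beta_A=\beta$. There are no edges between $V_0$ and $V_1$. Hence a path in $G-X$ that starts in $V_\beta$ stays there. Consequently, any two vertices of a cluster in $V_\beta$ are $(D-\alpha^2,9)$-linked in $G[V_\beta]$.

\emph{The classes.}
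Fix $H=G[V_\beta\cup X']$, and let $M_0$ now denote a PM of $H$ minimizing $r$. Put $\sigma=0$ on $X$, and define
\[
\chi_0(xy)=r(xy)+\beta+\sigma(x)+\sigma(y)\in\Z_2 .
\]
By~\eqref{eq:gauge}, $\chi_0$ sums to $0$ on every short path in $H$ whose ends lie in one cluster. Group the edges of $M_0$ inside $V_\beta$ according to the unordered pair of clusters containing their ends, and the value of $\chi_0$. Every group with at least $D$ edges becomes a class. Every other edge of $M_0$ forms a class of its own. The number of classes is at most $|X|+O(\alpha^2D)=O(\alpha^{13})$.

For each edge of $M_0$ with $\chi_0=1$, change $\sigma$ at one of its ends. Within a group, always use the end in the same cluster. This is possible because a group inside a single cluster has $\chi_0=0$. Define $\chi$ as $\chi_0$ was defined, but from the new $\sigma$. Then $\chi$ vanishes on $M_0$, and $\chi(M)-r(M)$ is the same modulo $2$ for all PMs $M$ of $H$. This gives (T1).

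Let $N,x,y$ be as in (T2). Their class is a group with at least $D$ edges. By Lemma~\ref{lem:chain} with $d\le1$, the vertices $x,y$ are $(D-\alpha^2-20,19)$-linked in $H$. Apply Lemma~\ref{lem:augment} in $H$, with $Z$ consisting of $X_1\cap V(H)$ and the other exposed vertices. We obtain an augmenting path $P$ in $G_1$ of length at most $76$, which increases $r$ by at most $c$. It remains to show that $\chi(P)=0$.

If $x,y$ lie in the same cluster, then $\chi_0(P)=0$, and $\sigma$ was changed at both ends or at neither. Otherwise, take an edge $x'y'$ of the class that is disjoint from $P$, with $y'$ in the cluster of $y$. Extend $P$ by a path in $G[V_\beta]$ of length at most $9$ to $y'$, and then by the edge $y'x'$. The result is a short path with both ends in one cluster, so $\chi_0(P)=\chi_0(x'y')$. If this value is $0$, then $\sigma$ was changed at neither $x$ nor $y$. If it is $1$, then $\sigma$ was changed at exactly one of them. In all cases $\chi(P)=0$.
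\end{proof}

The core of the paper is the following statement, in which the independence number no longer appears.

\begin{proposition}\label{prop:tame}
Given a tame instance with $p$ classes, one can find an optimal odd PM, or decide that there is no odd PM, in time $2^{O(p)}n^{O(1)}$.
\end{proposition}

\subparagraph{Spans.}
Fix a tame instance that has an odd PM. Let $M^*$ be an optimal odd PM, and put $L=r(M^*)-r(M_0)$. Until the proof of Proposition~\ref{prop:tame}, we assume that $L>70c$.

Every cycle of $M_0\sd M^*$ has non-negative gain, and one has odd gain. We may therefore assume that $M_0\sd M^*$ is a single cycle $C$. Write its edges in order as $m_i=u_iv_i\in M_0$ and $e_i=v_iu_{i+1}\in M^*$. The \emph{positions} $i$ range over $\Z$, with period $\tau=|C|/2$. Position $i$ is an \emph{occurrence} of the class of $m_i$. Define $h\colon\Z\to\Z$ and $\phi\colon\Z\to\Z_2$ by $h(0)=0$, $\phi(0)=0$ and
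\[
h(i+1)-h(i)=r(e_i)-r(m_i),\qquad \phi(i+1)-\phi(i)=\chi(e_i).
\]
Then $h(i+\tau)=h(i)+L$ and $\phi(i+\tau)=\phi(i)+1$. For $i<j<i+\tau$, let $C[i,j]$ be the path from $u_i$ to $v_j$ along $C$. The matching $M_0\sd C[i,j]$ exposes exactly $u_i$ and $v_j$, and
\[
\gain(C[i,j])=h(j)-h(i)-r(m_j),\qquad \chi(C[i,j])=\phi(j)-\phi(i).
\]
We call the interval $[i,j]$ \emph{odd} if $\phi(i)\ne\phi(j)$.

\begin{lemma}\label{lem:close}
Take one or two intervals $[i,j]$ with $i<j<i+\tau$, disjoint modulo $\tau$. Suppose that their end positions can be grouped into pairs of occurrences of the same class. Let $g$ be the sum of $h(j)-h(i)$ over the intervals. Then $g\ge-2c$. If exactly one of the intervals is odd, then $g\ge L-2c$.
\end{lemma}

\begin{proof}
Take the symmetric difference of $M_0$ with the paths $C[i,j]$, and make one or two repairs. The resulting PM has at most $r(M_0)+g+2c$ red edges. It is odd if exactly one of the intervals is odd.
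\end{proof}

\begin{lemma}\label{lem:span}
Every class that occurs on $C$ has occurrences $a\le b<a+\tau$ such that all its occurrences in $[a,a+\tau)$ lie in $[a,b]$ and have the same value of $\phi$. Moreover, $|h(b)-h(a)|\le2c$.
\end{lemma}

\begin{proof}
If the class occurs once per period, take $a=b$. Otherwise, consider the intervals between consecutive occurrences over one period. An odd number of them are odd. If there were at least three, we could cut the period at occurrences into three odd intervals. Lemma~\ref{lem:close} would give $L\ge3(L-2c)$, which is false. So there is exactly one, say $[b,a+\tau]$, and this proves the first claim. Lemma~\ref{lem:close} applied to $[a,b]$ gives $h(b)-h(a)\ge-2c$. Applied to $[b,a+\tau]$, it gives $h(b)-h(a)\le2c$.
\end{proof}

The interval $[a,b]$ and its translates by multiples of $\tau$ are the \emph{spans} of the class. The \emph{height} of a span $[a,b]$ is $h(a)$. The span \emph{covers} $e_t$ if $a\le t<b$.

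\begin{lemma}\label{lem:overlap}
If two spans $[a,b]$ and $[a',b']$ satisfy $a<a'\le b<b'$, then their heights differ by at most $3c$.
\end{lemma}

\begin{proof}
Different spans of one class are disjoint, so the two classes are different. In particular, $a'<b$ and $b'\ne a+\tau$.

Suppose $b'>a+\tau$. Then $a<b'-\tau<a'<b$. For the intervals $[a,b'-\tau]$ and $[a',b]$, Lemma~\ref{lem:span} gives
\[
g=\bigl(h(b)-h(a)\bigr)+\bigl(h(b')-h(a')\bigr)-L\le4c-L<-2c,
\]
contradicting Lemma~\ref{lem:close}.

So $b'<a+\tau$. Let $g=h(a')-h(a)+h(b')-h(b)$. Lemma~\ref{lem:close} for $[a,a']$ and $[b,b']$ gives $g\ge-2c$. Since $\phi(a)=\phi(b)$ and $\phi(a')=\phi(b')$, exactly one of $[a',b]$ and $[b',a+\tau]$ is odd. Lemma~\ref{lem:close} for these two intervals gives $L-g\ge L-2c$. Hence $|g|\le2c$. By Lemma~\ref{lem:span}, $g$ differs from $2(h(a')-h(a))$ by at most $4c$.
\end{proof}

\subparagraph{Splitting sets.}
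A \emph{labeling} assigns a value in $\Z_2$ to each edge of $M_0$, or of a subset of $M_0$. We also regard it as a function on the ends of these edges. An edge $xy$ is \emph{consistent} with a labeling $\psi$ if $\chi(xy)=\psi(x)+\psi(y)$. All labeled edges of $M_0$ are consistent, and the labels of all labeled vertices sum to $0$.

\begin{definition}
A set $S\subseteq M_0$ \emph{splits} $C$ if there is a position $t$ with the following property: for every span $[a,b]$ covering $e_t$, we have $m_i\in S$ for $a\le i\le t$, and $m_i\notin S$ for $t<i\le b$.
\end{definition}

\begin{lemma}\label{lem:use}
Given a set $S$ that splits $C$, one can find an optimal odd PM in time $4^pn^{O(1)}$.
\end{lemma}

\begin{proof}
Try all labelings $\psi$ of $M_0$ in which the label of an edge depends only on its class and on whether it lies in $S$. There are at most $4^p$ of them. For each inconsistent edge $e$, compute a PM minimizing $r$ among those that contain $e$ and no other inconsistent edge. Summing $\chi(xy)+\psi(x)+\psi(y)$ over such a PM shows that it is odd. Return the best PM found.

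It suffices to show that $M^*$ has exactly one inconsistent edge for some such $\psi$. Let $t$ witness that $S$ splits $C$, and consider the positions in $(t,t+\tau]$. If no span of a class covers $e_t$, its occurrences in this range lie in one span, so $\phi$ is constant on them. If a span $[a,b]$ of the class covers $e_t$, its occurrences lie in $(t,b]$ or in $[a+\tau,t+\tau]$. The function $\phi$ is constant on the occurrences in each part, and membership in $S$ tells the two parts apart. So one of the labelings satisfies $\psi(m_i)=\phi(i)$ for all $t<i\le t+\tau$. Under it, $e_i$ is consistent for $t<i<t+\tau$, while $e_t$ is inconsistent because $\phi(t+\tau)=\phi(t)+1$. All other edges of $M^*$ lie in $M_0$.
\end{proof}

\subparagraph{A splitting set from the dual.}

\begin{lemma}\label{lem:find}
In time $3^pn^{O(1)}$ one can compute a list of subsets of $M_0$, one of which splits $C$.
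\end{lemma}

\begin{proof}
We put $\emptyset$ on the list. It splits $C$ if some $e_t$ is covered by no span. So assume that every $e_t$ is covered.

\emph{Step 1: four spans.}
Order the inclusion-maximal spans by their left ends. Their right ends are then in the same order. Since every $e_t$ is covered, each maximal span has two distinct ends, and consecutive maximal spans intersect. By Lemma~\ref{lem:overlap}, intersecting maximal spans differ in height by at most $3c$.

Take a maximal span $J_0$, and add a constant to $h$ so that $J_0$ has height $0$. Among the later maximal spans, let $J_1$ be the first of height more than $3c$. Let $J_2$ and $J_3$ be the first of height at least $56c$ and $62c$, respectively. Their heights are at most $6c$, less than $59c$ and less than $65c$, while $J_0+\tau$ has height $L>70c$. So $J_0,J_1,J_2,J_3,J_0+\tau$ appear in this order and are disjoint. Writing $J_i=[a_i,b_i]$, we have
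\begin{equation}\label{eq:order}
a_0<b_0<a_1<b_1<a_2<b_2<a_3<b_3<a_0+\tau,\qquad h(a_2)-h(a_1)\ge50c .
\end{equation}

\emph{Step 2: an auxiliary graph.}
Let $Y=C[b_0,a_3]$, with ends $u=u_{b_0}$ and $v=v_{a_3}$. Let $\mathcal U$ be the set of classes that occur in $[b_0,a_3]$. Each of them has a span meeting $[b_0,a_3]$. That span lies in a maximal span between $J_0$ and $J_3$ inclusive, and hence in $[a_0,b_3]$. So the classes in $\mathcal U$ do not occur in $(b_3,a_0+\tau)$, and $\phi$ is constant on the occurrences of each of them in $[a_0,b_3]$. Label all edges of the class with this constant, and call the labeling $\psi$.

Let $M_0'$ consist of the edges in the classes of $\mathcal U$, except for $m_{a_0}$ and $m_{b_3}$. Let $H'$ be the graph on the vertices of $M_0'$ formed by all edges of $H$ consistent with $\psi$. It contains $Y$ and is vertex-disjoint from $C[b_3,a_0+\tau]$.

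For $i\in\{1,2\}$, call the four ends of $m_{a_i}$ and $m_{b_i}$ \emph{hub $i$}. Add to $H'$ the four \emph{virtual} edges between an end of $m_{a_i}$ and an end of $m_{b_i}$, each with weight $c$ and $\chi=0$. They may be parallel to existing edges, and they are consistent with $\psi$. Let $w$ denote the resulting weights. A matching contains at most four virtual edges. Each of them can be deleted and replaced by a repair, which does not increase the weight or change $\chi$.

It follows that $M_0'$ is a PM of $H'$ of minimum weight. Indeed, any PM of $H'$ can be extended by $M_0\setminus M_0'$, and after replacing its virtual edges we get a PM of $H$.

\emph{Step 3: the path $Y$ is almost optimal.}
Let $O$ be a PM of $H'-u-v$ of minimum weight; one exists, since $M_0'\sd Y$ is a PM of this graph. We claim that
\begin{equation}\label{eq:near}
w(O)-w(M_0')\ge\gain(Y)-6c .
\end{equation}
All edges of $O$ are consistent, so $\chi(O)=\psi(u)+\psi(v)=\phi(a_3)-\phi(b_0)$. Consider the matching
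\[
N=O\cup\bigl((M_0\setminus M_0')\sd C[b_3,a_0+\tau]\bigr).
\]
As $\phi(a_0)=\phi(b_0)$ and $\phi(a_3)=\phi(b_3)$, we have $\chi(N)=1$. The exposed vertices of $N$ are $u_{b_0},v_{a_0}$, from one class, and $v_{a_3},u_{b_3}$, from one class. Deleting the virtual edges exposes at most eight more. After all repairs, we have an odd PM of $H$ with at most $w(N)+2c$ red edges. Therefore
\[
L\le w(O)-w(M_0')+\bigl(L+h(a_0)-h(b_3)\bigr)+2c .
\]
By Lemma~\ref{lem:span}, $h(b_3)-h(a_0)\ge h(a_3)-h(b_0)-4c\ge\gain(Y)-4c$. This proves~\eqref{eq:near}.

Now add to $H'$ an edge $f=uv$ of weight $w(M_0')-w(O)$. Then $M_0'$ is still a PM of minimum weight, and the alternating cycle $C'=Y+f$ has gain at most $6c$. Take an optimal dual for $H'+f$.

\emph{Step 4: a dual set that separates the hubs.}
The virtual edges form two $M_0'$-alternating $4$-cycles on each hub, each of gain at most $2c$. Together with $C'$ we have five alternating cycles, of total gain at most $14c$. Call a dual set $B$ \emph{tight} if $\kappa_B$ vanishes on all five.

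Let $Q=C[b_1,a_2]$, with ends $z_1=u_{b_1}$ and $z_2=v_{a_2}$. Let $T_1$ be the triangle formed by $m_{a_1}$ and the two virtual edges at $z_1$. Let $T_2$ be the triangle formed by $m_{b_2}$ and the two virtual edges at $z_2$. Let $W$ be the closed alternating walk that follows $Q$, goes around $T_2$, returns along $Q$, and goes around $T_1$. By~\eqref{eq:order} and Lemma~\ref{lem:span},
\[
\gain(W)\ge2(50c-2c-1)+2(2c-1)=100c-4 .
\]
Every non-matching edge of $W$ lies on one of the five cycles and is used at most twice. So $\bar w(W)$ is at most twice the total of $\bar w$ on the five cycles. Suppose that $B$ is not tight, and let $\kappa\ge2$ be the total of $\kappa_B$ on the five cycles. Each cycle has at most one matching edge in $\delta(B)$, so together they have at most $\kappa+5$ non-matching edges there. Hence $\kappa_B(W)\le2(\kappa+5)\le7\kappa$. Applying~\eqref{eq:dual} to $W$ and to the five cycles gives
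\[
100c-4\le\gain(W)\le7\cdot14c+\sum_{B\text{ tight}}\lambda_B\,\kappa_B(W).
\]
Since $98c<100c-4$, some tight set $B$ has $\kappa_B(W)>0$. Fix this set, and call the unique edge of $M_0'$ in $\delta(B)$ its \emph{base}. By tightness, $C'$ meets $\delta(B)$ either not at all, or in the base and exactly one other edge.

In each hub, at least three vertices lie on the same side of the cut. Otherwise two lie on each side. The two matching edges of the hub cannot both cross, so neither does, and then $\kappa_B=2$ on its $4$-cycles. Call the side with at least three vertices the \emph{side of the hub}.

We claim that the two hubs have different sides. Suppose not. Replacing $B$ by its complement if necessary, we may assume that each hub has at most one vertex in $B$. Recall that $\kappa_B(W)=2\kappa_B(Q)+\kappa_B(T_1)+\kappa_B(T_2)$.
\begin{itemize}
\item Suppose $z_1,z_2\notin B$. Then $Q$ crosses the cut an even number of times, so $\kappa_B(Q)=0$. Each triangle crosses either not at all, or in its matching edge and one virtual edge. Hence $\kappa_B(W)=0$.
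\item Suppose $z_1\in B$; the case $z_2\in B$ is symmetric. Then $m_{b_1}$ is the base. No vertex of hub $2$ lies in $B$, since its matching edge would be a second base. So $Q$ crosses an odd number of times, and thus only in the base. Hence $\kappa_B(Q)=-1$, $\kappa_B(T_1)=2$ and $\kappa_B(T_2)=0$, and again $\kappa_B(W)=0$.
\end{itemize}
Both cases contradict the choice of $B$, which proves the claim.

\emph{Step 5: the splitting set.}
Replacing $B$ by its complement if necessary, let $B$ be the side of hub $1$. Let $S$ consist of the edges of $M_0'$ inside $B$, together with the base if it belongs to hub $1$. Then $m_{a_1},m_{b_1}\in S$ and $m_{a_2},m_{b_2}\notin S$. The cycle $C'$ crosses the cut at most twice, so its matching edges in $S$ are cyclically consecutive. Hence there is a position $t$ with $b_1\le t<a_2$ such that
\[
m_i\in S\ \text{ for } a_1\le i\le t,\qquad m_i\notin S\ \text{ for } t<i\le b_2 .
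\]
Any span covering $e_t$ lies in a maximal span that ends after $b_1$ and starts before $a_2$. That maximal span comes after $J_1$ and before $J_2$, so it is contained in $[a_1,b_2]$. Thus $S$ splits $C$.

\emph{The algorithm.}
The weighted graph $H'+f$ is determined by the eight edges $m_{a_i},m_{b_i}$, the vertices $u,v$, and the set $\mathcal U$ with its labels. We try all $3^pn^{O(1)}$ choices. For each choice for which the graph is defined, we compute an optimal dual. For every dual set and for its complement, we list the set of edges of $M_0'$ contained in it, and the set of edges of $M_0'$ meeting it. One of the listed sets is $S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tame}]
For every set $F$ of at most $140c$ edges, compute a PM minimizing $r$ among those containing $F$. Also run the algorithm of Lemma~\ref{lem:use} on every set in the list of Lemma~\ref{lem:find}. Return the best odd PM found, if there is one. If $L\le70c$, the first procedure finds an optimal odd PM by Lemma~\ref{lem:fix}. If $L>70c$, the second does.
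\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:parity}]
Compute a PM $M_0$ minimizing $r$; if $G$ has no PM, we are done. If $M_0$ has the required parity, return it. Otherwise, compute the set $X_1$ of Lemma~\ref{lem:switcher} and search $G-X_1$ for a switcher. If there is one, an optimal odd PM has at most $r(M_0)+O(1)$ red edges, and Lemma~\ref{lem:fix} finds it in polynomial time.

If there is none, apply Lemma~\ref{lem:tame}. There are no edges between $V_0$ and $V_1$. Hence every PM of $G$ is the union of a PM of $G[V_0\cup X']$ and a PM of $G[V_1\cup(X\setminus X')]$, for some $X'\subseteq X$. Try all $2^{|X|}$ sets $X'$. On each of the two sides, compute a best PM of each parity: one is a PM minimizing $r$, and the other is given by Proposition~\ref{prop:tame}. Return the best union of the required parity. Both $|X|$ and the number of classes are $O(\alpha^{13})$, so the running time is $2^{O(\alpha^{13})}n^{O(1)}$.
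\end{proof}

\section{Conclusion and Open Problems}\label{sec:conc}

We have shown that EM and BCPM have deterministic FPT algorithms parameterized by the independence number, with a parameter dependence that is exponential in a polynomial. Whether EM is in \textbf{P} remains open, and we see two intermediate goals.

The first is a running time of $2^{O(\alpha)}n^{O(1)}$. This would solve EM in polynomial time for every coloring of almost every graph, since almost every graph has logarithmic independence number. The second is a polynomial time algorithm for BCPM in arbitrary graphs, which is related to the open minimum odd $T$-join problem~\cite{sebo}. Proposition~\ref{prop:tame} uses density only through the repair property (T2). It would be interesting to know whether a splitting set can be found in a dual solution under a weaker assumption.

\begin{thebibliography}{99}

\bibitem{du} Yuefeng Du. Bipartite exact matching in P. arXiv:2604.01571, 2026.

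\bibitem{edmonds} Jack Edmonds. Maximum matching and a polyhedron with $0,1$-vertices. \emph{Journal of Research of the National Bureau of Standards B}, 69:125--130, 1965.

\bibitem{elm} Nicolas El Maalouly. Exact matching: Algorithms and related problems. In \emph{STACS 2023}. arXiv:2203.13899.

\bibitem{ehtw} Nicolas El Maalouly, Sebastian Haslebacher, Adrian Taubner, and Lasse Wulf. On finding $\ell$-th smallest perfect matchings. arXiv:2506.22619, 2025.

\bibitem{ehw} Nicolas El Maalouly, Sebastian Haslebacher, and Lasse Wulf. On the exact matching problem in dense graphs. In \emph{STACS 2024}. arXiv:2401.03924.

\bibitem{es} Nicolas El Maalouly and Raphael Steiner. Exact matching in graphs of bounded independence number. In \emph{MFCS 2022}. arXiv:2202.11988.

\bibitem{esw} Nicolas El Maalouly, Raphael Steiner, and Lasse Wulf. Exact matching: Correct parity and FPT parameterized by independence number. In \emph{ISAAC 2023}. arXiv:2207.09797.

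\bibitem{fgss} Fedor V. Fomin, Petr A. Golovach, Danil Sagunov, and Kirill Simonov. Hamiltonicity, path cover, and independence number: An FPT perspective. Preprint, 2024.

\bibitem{fs} Jacob Fox and Benny Sudakov. Dependent random choice. \emph{Random Structures \& Algorithms}, 38:68--99, 2011.

\bibitem{gl} Anna Galluccio and Martin Loebl. On the theory of Pfaffian orientations. I. Perfect matchings and permanents. \emph{Electronic Journal of Combinatorics}, 6:R6, 1999.

\bibitem{goel} Dave Goel. Deterministic exact matching in subexponential time. arXiv:2612.04427, 2026.

\bibitem{karzanov} Alexander V. Karzanov. Maximum matching of given weight in complete and complete bipartite graphs. \emph{Cybernetics}, 23(1):8--13, 1987.

\bibitem{lovasz} L\'aszl\'o Lov\'asz. Matching structure and the matching lattice. \emph{Journal of Combinatorial Theory, Series B}, 43:187--222, 1987.

\bibitem{mvv} Ketan Mulmuley, Umesh V. Vazirani, and Vijay V. Vazirani. Matching is as easy as matrix inversion. \emph{Combinatorica}, 7(1):105--113, 1987.

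\bibitem{my} Hitoshi Murakami and Yutaro Yamaguchi. An FPT algorithm for the exact matching problem and NP-hardness of related problems. arXiv:2405.02829, 2024.

\bibitem{py} Christos H. Papadimitriou and Mihalis Yannakakis. The complexity of restricted spanning tree problems. \emph{Journal of the ACM}, 29(2):285--309, 1982.

\bibitem{schrijver} Alexander Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem{sebo} Andr\'as Seb\H{o}. Matchings: Source, goal and faithful companion. arXiv:2602.03966, 2026.

\bibitem{yuster} Raphael Yuster. Almost exact matchings. \emph{Algorithmica}, 63(1):39--50, 2012.

\bibitem{zaslavsky} Thomas Zaslavsky. Signed graphs. \emph{Discrete Applied Mathematics}, 4:47--74, 1982.

\end{thebibliography}

\appendix
\section{Missing Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:fix}]
We use induction on $d$. If $M$ minimizes $r$, take $F=\emptyset$. Otherwise, consider an optimal dual. Either $M$ contains an edge with $\bar w>0$, or it contains at least three edges of some $\delta(B)$. In both cases, some set $F_0\subseteq M$ of at most two edges is contained in no PM minimizing $r$. Delete the ends of $F_0$. In the remaining graph, $M\setminus F_0$ is within $d-1$ of the minimum, and the induction hypothesis applies.
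\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clusters}]
Put $D_1=D+10$, $K=4\alpha D_1$ and $m=4\alpha^2(K+D_1^2)$. Repeatedly delete vertices of degree less than $D_2=m+2\alpha D_1$. Let $X$ be the set of deleted vertices, and let $H'=H-X$. The graph $H[X]$ is $(D_2-1)$-degenerate and hence $D_2$-colorable. So $|X|\le\alpha D_2=O(\alpha^3D^2)$.

A \emph{core} is a set of vertices of $H'$ any two of which have at least $D_1$ common neighbors in $H'$. Every set $U$ of $m$ vertices of $H'$ contains a core of size $K$, by dependent random choice~\cite{fs}. Indeed, $H'[U]$ has average degree at least $m/\alpha-1\ge m/(2\alpha)$ by Tur\'an's theorem. Choose two vertices of $U$ independently at random. Their common neighborhood in $U$ has expected size at least $m/(4\alpha^2)=K+D_1^2$. The expected number of pairs in it with fewer than $D_1$ common neighbors is at most $\binom m2(D_1/m)^2\le D_1^2/2$. For some choice, deleting one vertex from each such pair leaves a core of size at least $K$. We find it by trying all choices.

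We maintain a family of disjoint cores with no edges between them, starting with the empty family. For a vertex $x$ of $H'$ and a core $A$, choose greedily a maximal family of paths of length $1$ or $2$ in $H'$ from $x$ to $A\setminus\{x\}$ that are disjoint apart from $x$. Say that $x$ is \emph{attached} to $A$ if this family has at least $D_1$ paths.

Suppose that some $x$ is attached to no core. For each core $A$, let $Z_A$ consist of $x$ and the vertices of its paths to $A$, so that $|Z_A|<2D_1$. Replace $A$ by $A\setminus Z_A$. By maximality, a neighbor of $x$ outside all the sets $Z_A$ neither lies in nor is adjacent to any of the shrunken cores. There are at least $m$ such neighbors. So we can add a new core of size $K$ among them.

In each round, a core loses fewer than $2D_1$ vertices. After $\alpha+1$ rounds, all cores would still be nonempty, and we would have an independent set of size $\alpha+1$. So the process stops with at most $\alpha$ cores, each of size at least $2\alpha D_1>D_1+\alpha$, and with every vertex of $H'$ attached to one of them. Assign each vertex to one such core. This defines the clusters.

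Let $x,y$ be attached to $A$, and let $|Z|\le D$. Choose disjoint paths of length at most $2$ from $x$ and from $y$ to vertices $k_1,k_2\in A$, avoiding $Z$. Choose an edge $k_3k_4$ inside $A$ that avoids $Z$ and both paths; this is possible because more than $\alpha$ vertices of $A$ remain. We can now join $k_1$ to $k_2$ through a new common neighbor. Alternatively, we can join $k_1$ to $k_3$, and $k_4$ to $k_2$, through two new common neighbors. Each choice has to avoid fewer than $D_1$ vertices. The two resulting $x$--$y$ paths have length at most $9$, and their lengths differ by $3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Let $|Z|\le D-10d-10$. Choose $d$ disjoint edges, one between each pair of consecutive sets, avoiding $Z\cup\{x,y\}$. Join $x$, these edges and $y$ in order by $d+1$ paths of length at most $9$, each avoiding $Z$ and all other vertices chosen so far. At most $D$ vertices have to be avoided at any step. The last path can be given either parity, and the total length is at most $10d+9$.
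\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:augment}]
We may assume that $x$ and $y$ are not adjacent. Put $t=2^s(s\alpha+1)$ and $\gamma(s)=2^{s+1}s(s+1)$. Choose $t$ paths one after another. Each is a shortest $x$--$y$ path that avoids $Z$, the inner vertices of the earlier paths, and the partners of all these vertices. At most $2|Z|+2st\le2|Z|+\gamma(s)\alpha$ vertices are forbidden at any step, so each path has length at most $s$.

All inner vertices are covered by $N$. The edges of $N$ that meet different paths are distinct, and they avoid $Z$. Since the paths are shortest, an edge of $N$ with both ends on a path is an edge of that path. The \emph{pattern} of a path records, for each edge of $N$ that it meets in order, whether it contains one or both of its ends. There are at most $2^s$ patterns. So some set $I_0$ of $s\alpha+1$ paths has a common pattern.

For a path $i\in I_0$, let $g_{ij}g'_{ij}$ be the $j$-th edge of $N$ that it meets, where $g_{ij}$ is the end met first. Let $o_{ij}$ be the last vertex of the path on this edge, and put $o_{i0}=x$. We construct sets $I_0\supseteq I_1\supseteq\cdots$ with $|I_j|\ge|I_0|-j\alpha$ and the following property. For every $i\in I_j$ there is an alternating path of length at most $4j$ from $x$ to $o_{ij}$. Apart from $x$, it uses only ends of edges $g_{i'j'}g'_{i'j'}$ with $j'\le j$, and for $j\ge1$ it ends with an edge of $N$.

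For every $i\in I_{j-1}$, extend the path to $o_{i,j-1}$ through $g_{ij}$ to $g'_{ij}$. If the paths contain both ends of their $j$-th edge, then $o_{ij}=g'_{ij}$, and we put $I_j=I_{j-1}$. Otherwise $o_{ij}=g_{ij}$. In this case, let $I_j$ consist of those $i\in I_{j-1}$ for which $g'_{ij}$ is adjacent to $g'_{i'j}$ for some $i'\in I_{j-1}$. The excluded vertices $g'_{ij}$ form an independent set, so there are at most $\alpha$ of them. For $i\in I_j$, continue the path that reaches $g'_{i'j}$ through $g'_{ij}$ to $g_{ij}$.

The pattern has length less than $s$, so the last set is nonempty. Adding the edge to $y$ gives an augmenting path of length at most $4s$ that avoids $Z$.
\end{proof}

\end{document}
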